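\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{cite}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\kl}{\varkappa_\ell}
\newcommand{\Tau}{\Upsilon}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Op}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eq}{\mathfrak{e}}
\newcommand{\inter}{\mathrm{int}}

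\title{Doubly nonlocal Fisher--KPP equation:\\ Front propagation under long-range competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Fisher--KPP equation on $\X$ with nonlocal or local dispersal and with a non-integrable competition kernel which decays as $|x|^{-s}$, $d-2\leq s<d$. The equation has no comparison principle. We prove that its front is not determined by the linearization: the invasion is strictly slower in every direction. On the line, for all $0<s<1$, for non-symmetric kernels and for all compactly supported initial conditions, we prove that exact spreading speeds nevertheless exist, and we characterize them by a variational problem. The rescaled solution converges to the equilibrium measure of the invaded interval. In higher dimensions we obtain the same for radial solutions and, in the case of Coulomb competition and local diffusion, for all compactly supported initial conditions.

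\textbf{Keywords:} Fisher--KPP equation, nonlocal diffusion, nonlocal competition, front propagation, nonlinear speed selection, Riesz potential, constrained Hamilton--Jacobi equation

\textbf{2020 Mathematics Subject Classification:} 35K57, 35B40, 35F21, 31B15
\end{abstract}

\section{Introduction}

This paper is about the spreading of solutions to the equation
\begin{equation}\label{eq:basic}
\begin{aligned}
\frac{\partial u}{\partial t}&=\sigma\Delta u+\varkappa^+(a^+*u-u)+u\,(\beta-G),\\
G&:=\kl u+a^-*u,
\end{aligned}
\end{equation}
for $x\in\X$, $t>0$. Here $\beta>0$ and $\sigma,\varkappa^+,\kl\geq0$ are constants, the dispersal kernel $a^+$ is a probability density, and $a^-\geq0$ is the competition kernel. For $\sigma=0$ this is the doubly nonlocal Fisher--KPP equation of \cite{FKT}. For $\varkappa^+=\kl=0$ it is the nonlocal Fisher--KPP equation of \cite{HR,Pen,BHR}. The initial condition $u_0\geq0$ will always be bounded, compactly supported and not a.e.\ zero.

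On the dispersal we assume that
\begin{equation}\label{as:exp}\tag{A1}
\int_\X a^+(x)e^{\la|x|}\,dx<\infty\quad\text{for all }\la>0,
\end{equation}
and that
\begin{equation}\label{as:nondeg}\tag{A2}
\sigma>0,\quad\text{or}\quad \varkappa^+a^+\geq\mathrm{const}>0\text{ near the origin}.
\end{equation}
Then the function
\[
H(p):=\sigma|p|^2+\varkappa^+\int_\X a^+(x)(e^{p\cdot x}-1)\,dx
\]
and its Legendre transform $L$ are smooth, strictly convex and superlinear. Moreover, $L\geq0$ vanishes only at the mean drift $\m:=\nabla H(0)$. The linearization of \eqref{eq:basic} at $0$ spreads like $t\Tau_*$, where
\begin{equation}\label{eq:wulff}
\Tau_*:=\{L\leq\beta\}=\bigcap_{|\xi|=1}\{x\mid x\cdot\xi\leq c_*(\xi)\},\qquad
c_*(\xi):=\min_{\la>0}\frac{H(\la\xi)+\beta}{\la}.
\end{equation}

Finkelshtein, Kondratiev and Tkachov \cite{FKT}, building on Weinberger's scheme \cite{Wei}, proved for $\sigma=0$ that the nonlinear equation also spreads like $t\Tau_*$. They assumed that $a^-$ is dominated by a suitable multiple of $a^+$, which yields a comparison principle. The competition does not enter \eqref{eq:wulff} at all, and it is natural to ask when it can change the front and what then replaces \eqref{eq:wulff}.

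For local diffusion on the line, the speed is still $c_*$ for integrable kernels that are bounded below near the origin, with or without a comparison principle \cite{HR}. If $a^-$ decays as $|x|^{-s}$ with $s>1$, the competition shows only in the delay of the front, which is logarithmic for $s\geq3$ and of order $t^{(3-s)/(1+s)}$ for $1<s<3$, see \cite{BHR,Pen}. We study non-integrable kernels, for which the speed itself changes.

Fix $s$ with
\[
0<s<d,\qquad s\geq d-2,
\]
and put $\alpha:=d-s$. For $d\leq2$ the second restriction is void. For $d\geq2$ let $W(x):=A|x|^{-s}$. For $d=1$ we allow different tails, $W(x):=A_\pm|x|^{-s}$ for $\pm x>0$. Here $A,A_\pm>0$ and $W(0):=\infty$. We assume that
\begin{equation}\label{as:tail}\tag{A3}
\frac{1}{C(1+|x|)^{s}}\leq a^-(x)\leq \frac{C}{|x|^{s}},\qquad \lim_{|x|\to\infty}\frac{a^-(x)}{W(x)}=1 .
\end{equation}
Throughout, $C$ denotes positive constants which may change from line to line. The map $u\mapsto G$ is bounded from $L^1\cap L^\infty$ to $L^\infty$. Hence the usual fixed point argument and the bound by the linearized equation give a unique global solution $u\geq0$ with values in $L^1\cap L^\infty$.

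Our first result says that \eqref{eq:wulff} fails in every direction.

\begin{theorem}\label{thm:slow}
Let \eqref{as:exp}--\eqref{as:tail} hold. There exists $\eps>0$, depending only on $H$, $\beta$ and $W$, with the following property. For every closed set $\Cl\subset\{L>\beta-\eps\}$ there are $\nu,D>0$ such that
\begin{equation}\label{eq:decay}
\esssup_{x\in t\Cl}u(x,t)\leq De^{-\nu t},\quad t>0.
\end{equation}
\end{theorem}

To describe the true front, let $K$ be a closed ball of positive radius (an interval if $d=1$). Its \emph{equilibrium measure} $\eq_K$ is the unique positive measure on $K$ whose potential $U_K:=W*\eq_K$ equals $1$ on $K$; explicit formulas are given in Lemma~\ref{lem:equil}. By a \emph{path} we mean an absolutely continuous function $\gamma$ with values in $\X$ and $\gamma(0)=0$. Set
\[
\Phi_K(x):=\min_{\gamma(1)=x}\int_0^1\Bigl(L(\dot\gamma(\tau))-\beta+\beta\, U_K\Bigl(\frac{\gamma(\tau)}{\tau}\Bigr)\Bigr)d\tau .
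\]
We call $K$ \emph{self-consistent} if $\Phi_K\geq0$ on $\X$ and $\Phi_K=0$ on $K$. The main result is the following.

\begin{theorem}\label{thm:line}
Let $d=1$ and let \eqref{as:exp}--\eqref{as:tail} hold. There exists exactly one self-consistent interval $\Tau$. It satisfies $\m\in\inter(\Tau)$ and $\Tau\subset\inter(\Tau_*)$, and the following holds for every initial condition.
\begin{enumerate}
\item The estimate \eqref{eq:decay} is valid for every closed set $\Cl$ disjoint from $\Tau$.
\item For every open set $\Op$ which meets $\Tau$,
\[
\lim_{t\to\infty}\frac1t\log\int_{t\Op}u(x,t)\,dx=0 .
\]
\item As $T\to\infty$, in the sense of weak convergence of measures on $\X\times[0,1]$,
\begin{equation}\label{eq:profile}
T^{d-s}u(Tx,Tt)\,dx\,dt\to\beta\,\eq_{t\Tau}(dx)\,dt .
\end{equation}
If $a^-$ is even and positive definite, then no averaging in time is needed: $t^{d-s}u(tx,t)\,dx\to\beta\,\eq_\Tau$ weakly as $t\to\infty$.
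\end{enumerate}
\end{theorem}

Thus the endpoints of $\Tau$ are the exact spreading speeds. They depend on the competition only through $s$ and $A_+/A_-$. The population has size of order $t^s$, and its limiting profile is unbounded at both fronts. The three statements are written for general $d$ in view of the next theorem.

\begin{theorem}\label{thm:multi}
Let $d\geq2$, let \eqref{as:exp}--\eqref{as:tail} hold, and let $H$ be radial. There exists exactly one self-consistent ball $\Tau$ centered at the origin, and $\Tau\subset\inter(\Tau_*)$. Statements 1--3 of Theorem~\ref{thm:line} hold in each of the following cases:
\begin{enumerate}
\item $a^-$ and $u_0$ are radial;
\item $d\geq3$, $s=d-2$ and $\varkappa^+=0$, with no symmetry required of $a^-$ or $u_0$.
\end{enumerate}
\end{theorem}

In the second case $\eq_\Tau$ is uniform on a sphere, so every localized population becomes an expanding spherical shell.

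If $H$ and $W$ are radial (even, for $d=1$), the radius $c$ of $\Tau$ is the best constant in an inequality of Hardy type. Let $U$ be the equilibrium potential of the unit ball. By Remark~\ref{rem:hardy} below, $c$ is the least positive number such that
\begin{equation}\label{eq:hardy}
\beta\int_0^1\Bigl(1-U\Bigl(\frac{y(\tau)}{\tau}\Bigr)\Bigr)d\tau\leq\int_0^1L\bigl(c\,\dot y(\tau)\bigr)\,d\tau\quad\text{for all paths }y.
\end{equation}
For local diffusion, where $c_*=2\sqrt{\sigma\beta}$, this reads
\[
\frac{c^2}{c_*^2}=\sup_{y\not\equiv0}\frac{\int_0^1\bigl(1-U(y(\tau)/\tau)\bigr)\,d\tau}{\int_0^1|\dot y(\tau)|^2\,d\tau}.
\]
Unlike \eqref{eq:wulff}, the shape cannot be recovered from planar speeds: a ball spreads strictly faster than a slab which contains it (Remark~\ref{rem:slab}). For $d\geq2$, outside the two cases of Theorem~\ref{thm:multi}, we prove only Theorem~\ref{thm:slow} and the description of subsequential limits in Proposition~\ref{prop:limit}. The existence of a limit shape remains open there.

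The closest earlier result known to us is that of Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} on the cane toads equation. They found that nonlocal competition slows the accelerating front by bending the optimal trajectories, and they defined the new rate by a self-similar variational problem. Our self-consistency condition is of the same kind. In \cite{CHMT} the front is located only in a weak sense, along sequences of times. Here we identify the macroscopic limit problem and prove that it has a unique solution, which gives full convergence.

The passage to the limit follows the large deviation method of Freidlin \cite{Fre}. The limit is a Hamilton--Jacobi equation with a constraint, of the type introduced in adaptive dynamics \cite{DJMP,CJ}. Uniqueness for such equations was proved in \cite{MR,CL} when the Lagrange multiplier is a scalar. Our multiplier is a measure supported on a continuum, and the initial condition is singular. We prove uniqueness in two ways. The first is a weighted version of Kru\v{z}kov's $L^1$-contraction \cite{Kru}. The second is a monotonicity formula for a Dirichlet energy, which rests on an inequality of Li--Yau type \cite{LY}.

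Section~\ref{sec:tech} collects the potential theory we need, derives the limit problem and proves Theorem~\ref{thm:slow}. Section~\ref{sec:line} contains the weighted contraction and the proof of Theorem~\ref{thm:line}. The two cases of Theorem~\ref{thm:multi} are proved in Subsections~\ref{subsec:radial} and~\ref{subsec:coulomb}.

\section{Technical tools}\label{sec:tech}

\subsection{Riesz potentials}

We write $\fint_B$ for the mean value over a set $B$.

\begin{lemma}\label{lem:pot}
Let $\mu,\mu'$ be finite positive measures with compact supports, and let $V=W*\mu$.
\begin{enumerate}
\item Let $B\neq\emptyset$ be open and bounded, and let $V(x)<\infty$. Then $\fint_{x+\delta B}V\leq C_BV(x)$ for all $\delta>0$, and $\fint_{x+\delta B}V\to V(x)$ as $\delta\to0$.
\item If $V\leq\beta$ on $\supp\mu$, then $V\leq\beta$ on $\X$.
\item If $\mu\neq\mu'$ have finite energies, then $\int W*(\mu-\mu')\,d(\mu-\mu')>0$.
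\end{enumerate}
\end{lemma}
\begin{proof}
Distinguishing whether $|z|$ exceeds $2\delta\sup_B|y|$ or not, we get $\fint_{\delta B}W(z+y)\,dy\leq C_BW(z)$. The first statement follows by dominated convergence. For $d\geq2$ the second statement is the Maria--Frostman maximum principle, valid for $0<\alpha\leq2$, see \cite[Ch.~I]{Lan}. For $d=1$ it holds because $V$ is convex on the closure of each component of $\R\setminus\supp\mu$ and vanishes at infinity. The third statement is the energy principle \cite[Ch.~I]{Lan}, applied to the even part of $W$.
\end{proof}

For $d=1$, let $\alpha_\pm>0$ be the unique numbers with
\[
\alpha_++\alpha_-=\alpha,\qquad A_+\sin\pi\alpha_-=A_-\sin\pi\alpha_+ .
\]

\begin{lemma}\label{lem:equil}
The measure $\eq_K$ exists and is unique. The potential $U_K$ is continuous, and it decreases from $1$ to $0$ away from $K$.
\begin{enumerate}
\item For $d=1$ and $K=[l,r]$, the density of $\eq_K$ is proportional to $(x-l)^{-\alpha_+}(r-x)^{-\alpha_-}$, and
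\begin{equation}\label{eq:g1}
|U_K'(x)|=C_\pm(r-l)^s\,|x-r|^{\alpha_+-1}|x-l|^{\alpha_--1},
\end{equation}
with a constant $C_+$ for $x>r$ and a constant $C_-$ for $x<l$.
\item For radial $W$, the potential of the unit ball satisfies
\begin{equation}\label{eq:gd}
|\nabla U(x)|=C|x|^{1-d}(|x|^2-1)^{\alpha/2-1},\quad |x|>1 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:pot}. The radial case is classical, see \cite[Ch.~II]{Lan} and \cite{BGR}. For the first statement, which is also classical, we may take $K=[0,1]$. Let $f(y)=y^{-\alpha_+}(1-y)^{-\alpha_-}$ and $F(z)=\int_0^1(z-y)^{-s}f(y)\,dy$. The identity
\[
\int_0^1\frac{y^{p-1}(1-y)^{q-1}}{(ay+b(1-y))^{p+q}}\,dy=\mathrm{B}(p,q)\,a^{-p}b^{-q},\qquad p=1-\alpha_+,\quad q=1-\alpha_-,
\]
shows that the derivative of $W*f$ has the form \eqref{eq:g1} outside $[0,1]$. It also gives $F'(z)=-Cz^{\alpha_--1}(z-1)^{\alpha_+-1}$ for $z>1$, and hence in the upper half-plane. Therefore $\operatorname{Im}\bigl(e^{-i\pi\alpha_+}F(x+i0)\bigr)$ is constant on $(0,1)$, that is,
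\[
\sin\pi\alpha_+\int_0^x\frac{f(y)\,dy}{(x-y)^s}+\sin\pi\alpha_-\int_x^1\frac{f(y)\,dy}{(y-x)^s}=\mathrm{const}.
\]
By the choice of $\alpha_\pm$, the left-hand side is a multiple of $W*f$. This potential is finite at $0$ and $1$, and it is continuous there by Lemma~\ref{lem:pot} and monotone convergence.
\end{proof}

\subsection{Properties of solutions}

Let $X$ be the L\'evy process with $\E e^{p\cdot X_t}=e^{tH(p)}$. By \eqref{as:exp}, the processes $X^T_\tau:=X_{T\tau}/T$, $0\leq\tau\leq t$, satisfy the large deviation principle in the uniform norm, with speed $T$ and rate $\int_0^tL(\dot\gamma)\,d\tau$. The sublevel sets of this rate are compact sets of paths. See \cite{dA}, and \cite{DZ} for the other standard facts on large deviations used below.

For $0\leq t_0<t$ put $Z_\tau:=X_{\tau-t_0}-X_{t-t_0}$. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
u(x,t)=e^{\beta(t-t_0)}\,\E\Bigl[u(x+Z_{t_0},t_0)\exp\Bigl(-\int_{t_0}^tG(x+Z_\tau,\tau)\,d\tau\Bigr)\Bigr].
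\end{equation}
By Jensen's inequality, for any event $\Omega$ of positive probability,
\begin{equation}\label{eq:jensen}
\begin{aligned}
\log u(x,t)&\geq\beta(t-t_0)+\log\PP(\Omega)\\
&\quad+\E\Bigl[\log u(x+Z_{t_0},t_0)-\int_{t_0}^tG(x+Z_\tau,\tau)\,d\tau\Bigm|\Omega\Bigr].
\end{aligned}
\end{equation}
We will average \eqref{eq:jensen} in $x$, so that no uniform pointwise bound for $G$ is needed. Let $Q:=(-\frac12,\frac12)^d$ and $M(t):=\int u(x,t)\,dx$.

\begin{lemma}\label{lem:apriori}
There exists $C$ such that, for all $t\geq0$,
\begin{equation}\label{eq:mass}
\int_{|x|>C(1+t)}u(x,t)\,dx\leq Ce^{-t},\qquad M(t)\leq C(1+t)^s,
\end{equation}
and, for all $v\in\X$,
\begin{equation}\label{eq:crude}
\liminf_{t\to\infty}\frac1t\inf_{|y-v|\leq1}\fint_{t(y+Q)}\log u(x,t)\,dx\geq-L(v)-C(1+|v|).
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from $u(x,t)\leq e^{\beta t}\E u_0(x-X_t)$ and the exponential Chebyshev inequality. Together with \eqref{as:tail} it gives
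\begin{equation}\label{eq:Mprime}
M'=\beta M-\int uG\,dx\leq\beta M-C^{-1}(1+t)^{-s}(M-C)_+^2 .
\end{equation}
So $M'<0$ whenever $M$ exceeds a large multiple of $(1+t)^s$, which proves \eqref{eq:mass}. In particular, for $t\geq1$ and $\tau\leq2t$, the mean of $G(\cdot,\tau)$ over any cube of side $t$ is at most $C(t^{-d}+t^{-s})M(\tau)\leq C$.

By \eqref{as:nondeg}, $H(p)\geq C^{-1}|p|^2-C$. For $p=\nabla L(v)$ we have $p\cdot v\geq H(p)$, and hence $|\nabla L(v)|\leq C(1+|v|)$.

Denote the infimum in \eqref{eq:crude} by $\ell(t)$. If $|y-v|\leq1$, the cube $2t(y+Q)$ splits into $2^d$ cubes $t(2v+z+Q)$ with $|z|\leq2+\sqrt d$. For such a cube let $\Omega=\{|X_t/t-v-z|\leq1\}$. By Cram\'er's theorem and the bound for $\nabla L$,
\[
\log\PP(\Omega)\geq-t\bigl(L(v)+C(1+|v|)\bigr),\qquad t\geq t_1(v)\geq 1,
\]
uniformly in $z$. On $\Omega$, the shift of our cube by $-X_t$ has the form $t(y'+Q)$ with $|y'-v|\leq1$. We apply \eqref{eq:jensen} between the times $t$ and $2t$ and average over the cube. This gives $\ell(2t)\geq\ell(t)-\Lambda t$ with $\Lambda=L(v)+C(1+|v|)$, so $\ell(t)+\Lambda t$ does not decrease when $t$ is doubled.

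Finally, $\ell$ is bounded below on $[t_1,2t_1]$. Indeed, $G$ is bounded on bounded time intervals, and, by \eqref{as:nondeg}, $\E u_0(x-X_t)$ is bounded away from zero on compact subsets of $\X\times(0,\infty)$.
\end{proof}

\subsection{The macroscopic problem}

Let $(\mu_t)_{t>0}$ be a measurable family of finite positive measures on $\X$. We associate with it
\begin{gather*}
V(x,t):=(W*\mu_t)(x),\qquad S_t(\gamma):=\int_0^t\bigl(L(\dot\gamma(\tau))+V(\gamma(\tau),\tau)-\beta\bigr)\,d\tau,\\
\varphi(x,t):=\inf_{\gamma(t)=x}S_t(\gamma),\qquad K_t:=\{x\mid\varphi(x,t)=0\}.
\end{gather*}
The function $V\geq0$ is lower semicontinuous in $x$. By compactness and Fatou's lemma, the infimum is attained when it is finite, and $\varphi$ is lower semicontinuous on $\X\times(0,\infty)$. By Jensen's inequality,
\begin{equation}\label{eq:philower}
\varphi(x,t)\geq t\bigl(L(x/t)-\beta\bigr).
\end{equation}
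We call the family \emph{admissible} if
\[
\varphi\geq0,\qquad\text{and, for a.a.\ }t,\quad V(\cdot,t)\leq\beta\quad\text{and}\quad\supp\mu_t\subset K_t .
\]
Families which agree for a.a.\ $t$ are identified. Informally, $\partial_t\varphi+H(\nabla\varphi)=V-\beta$, where $V/\beta$ is the equilibrium potential of the zero set of $\varphi$.

\begin{proposition}\label{prop:limit}
Let $\mu_t^T(dx):=T^{d-s}u(Tx,Tt)\,dx$. Every sequence $T\to\infty$ has a subsequence along which $\mu^T_t\,dt\to\mu_t\,dt$ weakly on each $\X\times[0,n]$, for an admissible family $(\mu_t)$. Along this subsequence, for all $t>0$, closed $\Cl$ and open $\Op$,
\begin{align}
\limsup_{T\to\infty}\frac1T\log\esssup_{x\in T\Cl}u(x,Tt)&\leq-\inf_{\Cl}\varphi(\cdot,t),\label{eq:upper}\\
\liminf_{T\to\infty}\frac1T\log\int_{T\Op}u(x,Tt)\,dx&\geq-\inf_{\Op}\varphi(\cdot,t).\label{eq:lower}
\end{align}
\end{proposition}
\begin{proof}
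By \eqref{eq:mass}, a subsequence converges to a measure $\mu_t\,dt$, where each $\mu_t$ has compact support and mass at most $Ct^s$.

\emph{Step 1: the upper bound.} The kernels $W_N:=(1-\frac1N)\min\{W,N\}$ are bounded and Lipschitz, and they increase to $W$. By \eqref{as:tail}, for fixed $N$ and large $T$ we have $T^sa^-(Tx)\geq W_N(x)$ for all $x$. Hence
\begin{equation}\label{eq:GWN}
G(Tx,T\tau)\geq(W_N*\mu^T_\tau)(x).
\end{equation}
Use \eqref{eq:FK} between the times $0$ and $Tt$, with $x\in T\Cl$. The integrand vanishes unless $x-X_{Tt}\in\supp u_0$. In that case the rescaled trajectory is within $C/T$ of $X^T$ and ends in $\Cl$. Thus
\[
u(x,Tt)\leq C_N\,\E\exp\bigl(T\beta t-T\Psi_T(X^T)\bigr),
\]
where
\[
\Psi_T(\gamma):=\int_0^t(W_N*\mu_\tau^T)(\gamma(\tau))\,d\tau+N\min\{1,\dist(\gamma(t),\Cl)\}.
\]
Define $\Psi$ in the same way with $\mu_\tau$ in place of $\mu^T_\tau$. These functionals are uniformly bounded and uniformly Lipschitz, and $\Psi_T\to\Psi$ at each continuous $\gamma$. So, given $\eta>0$, for large $T$ we have $\Psi_T\geq\Psi-\eta$ on a fixed neighborhood of any given sublevel set of the rate. By Varadhan's lemma, the left-hand side of \eqref{eq:upper} is at most
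\[
-\inf_\gamma\Bigl(\int_0^tL(\dot\gamma)\,d\tau+\Psi(\gamma)-\beta t\Bigr).
\]
The functionals under this infimum increase with $N$ and have compact sublevel sets. Hence the infima converge to $\inf_\Cl\varphi(\cdot,t)$ as $N\to\infty$.

\emph{Step 2: the lower bound.} Let $\gamma(t)\in\Op$ and $S_t(\gamma)<\infty$. Fix $0<\eta<\delta<t$, and let $\Omega$ be the event that
\[
\sup_{\delta\leq\tau\leq t}|X^T_{\tau-\delta}-\gamma(\tau)+\gamma(\delta)|<\eta .
\]
Then $\log\PP(\Omega)\geq-T\int_\delta^tL(\dot\gamma)\,d\tau-o(T)$. We apply \eqref{eq:jensen} between the times $T\delta$ and $Tt$, and average over $x=T(\gamma(t)+y)$, $y\in\delta Q$. On $\Omega$ the rescaled trajectory is $y+\tilde\gamma(\tau)$, where $\tilde\gamma$ does not depend on $y$, $|\tilde\gamma-\gamma|<2\eta$, and $|\tilde\gamma(\delta)-\gamma(\delta)|<\delta$.

By \eqref{eq:crude} with $v=\gamma(\delta)/\delta$ and the convexity of $L$, the term with $\log u$ contributes at least
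\[
-T\Bigl(\int_0^\delta L(\dot\gamma)\,d\tau+C\delta+C|\gamma(\delta)|\Bigr)-o(T).
\]
The mean of $G$ over $y$ equals $(W_T^\delta*\mu_\tau^T)(\tilde\gamma(\tau))$, where
\[
W^\delta_T(z):=\fint_{\delta Q}T^sa^-(T(z+y))\,dy+\kl T^{s-d}\delta^{-d}\mathbf{1}_{\delta Q}(z).
\]
By \eqref{as:tail}, $W^\delta_T$ converges uniformly to the bounded, uniformly continuous function $W^\delta(z):=\fint_{\delta Q}W(z+y)\,dy$. Letting $T\to\infty$ and then $\eta\to0$, we obtain
\begin{multline*}
\liminf_{T\to\infty}\frac1T\fint_{T(\gamma(t)+\delta Q)}\log u(x,Tt)\,dx\\
\geq-\int_0^t\bigl(L(\dot\gamma)+(W^\delta*\mu_\tau)(\gamma(\tau))-\beta\bigr)\,d\tau-C\delta-C|\gamma(\delta)| .
\end{multline*}
By Lemma~\ref{lem:pot} and dominated convergence, the right-hand side tends to $-S_t(\gamma)$ as $\delta\to0$. Jensen's inequality now yields \eqref{eq:lower}.

\emph{Step 3: admissibility.} From \eqref{eq:lower} and \eqref{eq:mass} we get $\varphi\geq0$. From \eqref{eq:upper} and dominated convergence in $t$, the measure $\mu_t\,dt$ does not charge the open set $\{\varphi>0\}$. So $\supp\mu_t\subset K_t$ for a.a.\ $t$.

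Almost every $t$ is a Lebesgue point of $\tau\mapsto(W_N*\mu_\tau)(x)$ for all $N\in\N$ and all rational $x$, and hence, by the Lipschitz bound, for all $x$. Take such a $t$, a point $x\in K_t$ and a minimizer $\gamma$ for $\varphi(x,t)$. Since $S_t(\gamma)=0\leq S_{t-h}(\gamma)$ and $L\geq0$,
\[
\int_{t-h}^t\bigl((W_N*\mu_\tau)(\gamma(\tau))-\beta\bigr)\,d\tau\leq0 .
\]
Divide by $h$, and let $h\to0$ and then $N\to\infty$. This gives $V(\cdot,t)\leq\beta$ on $K_t$, and Lemma~\ref{lem:pot} extends the bound to $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $(\mu_t)$ be admissible. All constants in this proof depend only on $H$, $\beta$, $W$. By \eqref{eq:philower}, $K_\tau\subset\tau\Tau_*$. Since $V\leq\beta$, the mass $m_\tau$ of $\mu_\tau$ is at most $C\tau^s$. Average the inequality $S_1(\gamma)\geq0$ over the lines $\gamma(\tau)=\tau v$, with $v$ in a ball on which $L\leq\beta/2$. For every $\delta\in(0,1)$ we get
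\[
\frac\beta2\leq C\int_0^1m_\tau\tau^{-s}\,d\tau\leq C\delta+C\delta^{-s}\int_0^1m_\tau\,d\tau,
\]
and so $\int_0^1m_\tau\,d\tau\geq1/C$.

If $x\in K_1$, a minimizer $\gamma$ for $\varphi(x,1)$ has $\int_0^1L(\dot\gamma)\,d\tau\leq\beta$ and therefore stays in a fixed ball. Along it $V\geq m_\tau/C$, so that $0=S_1(\gamma)\geq L(x)+\eps-\beta$ for some fixed $\eps>0$. Thus
\begin{equation}\label{eq:inside}
K_1\subset\{L\leq\beta-\eps\}.
\end{equation}
By \eqref{eq:philower} and lower semicontinuity, $\inf_\Cl\varphi(\cdot,1)>0$ for every closed $\Cl$ disjoint from $K_1$. It remains to apply \eqref{eq:upper} with $t=1$ to a sequence which realizes the upper limit of $T^{-1}\log\esssup_{T\Cl}u(\cdot,T)$.
\end{proof}

Translating $\mu_t$ by $-t\m$ and replacing $H(p)$ by $H(p)-p\cdot\m$ preserves admissibility. In the study of admissible families we may and will assume that $\m=0$, i.e.\ $L(0)=0$.

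\begin{lemma}\label{lem:basic}
Let $(\mu_t)$ be admissible. Then $\varphi$ is nonincreasing in $t$, the compact sets $K_t$ increase with $t$ and contain $0$, and
\begin{equation}\label{eq:psi}
0\leq\psi(x,t):=\varphi(x,t)-t\bigl(L(x/t)-\beta\bigr)\leq\beta t .
\end{equation}
If every $K_t$ is a ball or a point, then all $K_t$ have positive radii and $\mu_t=\beta\,\eq_{K_t}$ for a.a.\ $t$.
\end{lemma}
\begin{proof}
Since $V\leq\beta$, letting a path rest does not increase its action. This gives the first assertions. Straight lines and \eqref{eq:philower} give \eqref{eq:psi}.

If $x\in K_{t_0}$, then resting at $x$ and the condition $\varphi\geq0$ force $V(x,t)=\beta$ for a.a.\ $t>t_0$. The volume of $K_t$ is continuous at a.a.\ $t$. By Fubini's theorem, for a.a.\ $t$ we therefore have $V(\cdot,t)=\beta$ at the origin and a.e.\ in $K_t$. For such $t$ the measure $\mu_t$ is non-zero, and it has no atoms because $V\leq\beta$. So $K_t$ is not a point. By the first statement of Lemma~\ref{lem:pot}, $V(\cdot,t)=\beta$ everywhere in $K_t$, i.e.\ $\mu_t=\beta\,\eq_{K_t}$.
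\end{proof}

\section{Long-time behavior on the line}\label{sec:line}

In this section $d=1$. We show that there is only one admissible family and deduce Theorem~\ref{thm:line}. The first step is to exclude new colonies ahead of the front.

\begin{proposition}\label{prop:interval}
Let $(\mu_t)$ be admissible. For every $t>0$, the function $\varphi(\cdot,t)$ is convex and $K_t=[l(t),r(t)]$ with $l(t)<0<r(t)$.
\end{proposition}
\begin{proof}
Let $r(t):=\max K_t$. This function is nondecreasing and $r(0+)=0$. It is right-continuous because $\varphi\geq0$ is lower semicontinuous. Since $\supp\mu_\tau\subset K_\tau$,
\begin{equation}\label{eq:Vconvex}
V(\cdot,\tau)\text{ is convex on }[r(\tau),\infty)\quad\text{for a.a.\ }\tau .
\end{equation}

Let $x\geq r(t-)$ and let $\gamma$ be a minimizer for $\varphi(x,t)$. For $t_0<t$, let $\gamma_0$ be a minimizer for $\varphi(r(t_0),t_0)$, continued by a constant. Then $S_t(\gamma_0)=0$, and
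\[
S_t(\max\{\gamma,\gamma_0\})+S_t(\min\{\gamma,\gamma_0\})=S_t(\gamma)+S_t(\gamma_0).
\]
The second term on the left is nonnegative, so $\max\{\gamma,\gamma_0\}$ is again a minimizer for $\varphi(x,t)$. We repeat this for a countable dense set of times $t_0$ and pass to the limit by compactness. The result is a minimizer with $\gamma(\tau)\geq r(\tau)$ for a.a.\ $\tau<t$.

Paths with this property form a convex set, on which $S_t$ is convex by \eqref{eq:Vconvex}. Hence $\varphi(\cdot,t)$ is convex on $[r(t-),\infty)$. It is nonnegative and vanishes at $r(t-)$ and $r(t)$, so $[r(t-),r(t)]\subset K_t$. Every point of $(0,r(t)]$ lies in $[r(\tau-),r(\tau)]$ for some $\tau\leq t$, and thus $[0,r(t)]\subset K_t$. The same argument applies on the left. Therefore $K_t$ is an interval and $\varphi(\cdot,t)$ is convex on $\R$.

By Lemma~\ref{lem:basic}, $V(\cdot,\tau)=\beta U_{K_\tau}$ for a.a.\ $\tau$. Suppose that $r(t)=0$. Then $K_\tau=[l(\tau),0]$ with $|l(\tau)|\leq C\tau$ for $\tau\leq t$, and \eqref{eq:g1} gives $V(\tau v,\tau)\leq\beta-v^{\alpha_+}/C$ for small $v>0$. Since $L(v)=O(v^2)$, the line $\tau\mapsto\tau v$ has negative action for small $v$, which is impossible. In the same way, $l(t)<0$.
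\end{proof}

From now on we take $V(\cdot,t)=\beta U_{K_t}$ for all $t$, and we write $z:=\partial_x\varphi$.

\begin{lemma}\label{lem:reg}
Let $(\mu_t)$ be admissible.
\begin{enumerate}
\item The value $z(x,t)$ lies between $0$ and $L'(x/t)$, and $\int_\R|z(x,t)-L'(x/t)|\,dx\leq2\beta t$.
\item The function $\varphi$ is locally Lipschitz, and $\partial_t\varphi+H(z)=V-\beta$ a.e.
\item For a.a.\ $t$, the monotone function $z(\cdot,t)$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $x>0$. Taking the maximum with the zero path, we find a minimizer $\gamma\geq0$. The set $I=\{\tau\mid\dot\gamma(\tau)\leq x/t\}$ has positive measure. Increase $\dot\gamma$ by $\eta>0$ on $I$. This moves the path to the right, which does not increase $V$. By the convexity of $L$,
\[
\varphi(x+\eta|I|,t)-\varphi(x,t)\leq|I|\bigl(L(x/t+\eta)-L(x/t)\bigr).
\]
Hence $0\leq z\leq L'(x/t)$. The case $x<0$ is similar. So $\psi(\cdot,t)$ is monotone on each half-line, and \eqref{eq:psi} bounds its variation by $2\beta t$.

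2. The Legendre transform of $\varphi(\cdot,t)$ is
\[
\varphi^*(p,t)=\max_\gamma\int_0^t\bigl(p\dot\gamma-L(\dot\gamma)+\beta-V(\gamma,\tau)\bigr)\,d\tau .
\]
We can prolong a maximizer with velocity $H'(p)$, or truncate it. This shows that the difference quotients of $\varphi^*(p,\cdot)$ lie in $[H(p),H(p)+\beta]$. As $\varphi(\cdot,t)$ is convex with locally bounded slopes, $\varphi$ is locally Lipschitz. If $l$ and $r$ are continuous at $t$, then $V$ is continuous at each point $(x,t)$. At such points, whenever $\varphi$ is differentiable, the equation follows from the dynamic programming principle in the usual way.

3. Let $l,r$ be continuous at $t$, and let $\varphi^*(p,\cdot)$ be differentiable at $t$ for all rational $p$. If $p$ is a subgradient of $\varphi(\cdot,t)$ at $x$, then a maximizer for $\varphi^*(p,t)$ ends at $x$. Prolonging and truncating it, we get, for $h\to0$ of either sign,
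\[
\varphi^*(p,t+h)\geq\varphi^*(p,t)+h\bigl(H(p)+\beta-V(x,t)\bigr)+o(h).
\]
For rational $p$ this means that $\partial_t\varphi^*(p,t)=H(p)+\beta-V(x,t)$. Suppose that $z(\cdot,t)$ jumps at $x$, and take rational subgradients $p_1<p_2$ with midpoint $p_0$. The nonnegative function $\varphi^*(p_1,\cdot)+\varphi^*(p_2,\cdot)-2\varphi^*(p_0,\cdot)$ vanishes at $t$. Its derivative there is $H(p_1)+H(p_2)-2H(p_0)>0$, a contradiction.
\end{proof}

The two fronts interact, since moving one end of an interval changes its potential beyond the other end. The following weight compensates for this.

Write $g_K:=|U_K'|$, so that $g_K=0$ inside $K$. The functions $g_{[0,1]}(1+y)$ and $g_{[0,1]}(-y)$ are probability densities on $(0,\infty)$. Let $Y_+$ and $Y_-$ be random variables with these densities, and define $B_\pm>0$ by
\[
B_\pm\,\E(1+Y_\pm)^{-\alpha}=\alpha_\pm^{-1/2}.
\]
For $K=[l,r]$ with $l<0<r$ we set
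\[
\omega_K(x):=\begin{cases}B_+(x-l)^{-\alpha},&x>0,\\ B_-(r-x)^{-\alpha},&x<0.\end{cases}
\]
This weight decreases in $|x|$ on each half-line, and it decreases when $K$ grows.

\begin{lemma}\label{lem:key}
Let $J\subset K$ be compact intervals with $0\in\inter(J)$. Then
\begin{equation}\label{eq:key}
\int_{\R\setminus K}\omega_K\,|g_J-g_K|\,dx\leq\int_K\omega_K\,g_J\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Write $\omega=\omega_K$. As $|a|=2a_+-a$, the inequality \eqref{eq:key} is equivalent to
\begin{equation}\label{eq:key2}
2\int_{\R\setminus K}\omega\,(g_J-g_K)_+\,dx\leq\int_\R\omega\,(g_J-g_K)\,dx .
\end{equation}
After an affine change of variable, $K=[0,1]$ and $J=[p,q]$, while $\omega=B_+x^{-\alpha}$ for $x>q$ and $\omega=B_-(1-x)^{-\alpha}$ for $x<p$. The integrals of $\omega g_K$ over $(1,\infty)$ and $(-\infty,0)$ are $\alpha_+^{-1/2}$ and $\alpha_-^{-1/2}$. Put $\la=(1-p)^{-1}\geq1$.

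For $x>1$, formula \eqref{eq:g1} gives
\[
\frac{g_J(x)}{g_K(x)}=(q-p)^s\Bigl(\frac{x-q}{x-1}\Bigr)^{\alpha_+-1}\Bigl(\frac{x-p}{x}\Bigr)^{\alpha_--1}\leq(1-p)^{s+\alpha_--1}=\la^{\alpha_+}.
\]
On the opposite side,
\[
\int_{-\infty}^p\omega\,g_J\,dx=B_-\,\E\bigl(1-p+(q-p)Y_-\bigr)^{-\alpha}\geq\la^\alpha\alpha_-^{-1/2}.
\]
By convexity, $\la^{\alpha_+}-1\leq\frac{\alpha_+}{\alpha}(\la^\alpha-1)$. Since $2\sqrt{\alpha_+\alpha_-}\leq\alpha$, we conclude that
\[
2\int_1^\infty\omega\,(g_J-g_K)_+\,dx\leq\frac{2\sqrt{\alpha_+}}{\alpha}(\la^\alpha-1)\leq\frac{\la^\alpha-1}{\sqrt{\alpha_-}}\leq\int_{-\infty}^p\omega\,(g_J-g_K)\,dx .
\]
Exchanging the two sides, we get likewise $2\int_{-\infty}^0\omega(g_J-g_K)_+\,dx\leq\int_q^\infty\omega(g_J-g_K)\,dx$. The sum of these two estimates is \eqref{eq:key2}.
\end{proof}

\begin{proposition}\label{prop:unique}
For $d=1$ there is exactly one admissible family.
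\end{proposition}
\begin{proof}
Existence follows from Proposition~\ref{prop:limit}. Consider two admissible families, with the corresponding $z_i$, $V_i$, $K^i_t$, $i=1,2$. By Lemma~\ref{lem:reg},
\[
\partial_tz_i+\partial_xH(z_i)=\partial_xV_i
\]
in the sense of distributions, and $\int_\R|\partial_xV_i|\,dx=2\beta$.

Let $\rho_\eta$ be a mollifier in $x$, and let $z$ be either of the $z_i$. When $z(\cdot,t)$ is continuous,
\[
\partial_x\bigl(H(z*\rho_\eta)-H(z)*\rho_\eta\bigr)(x)=\int\rho_\eta(x-y)\bigl(H'((z*\rho_\eta)(x))-H'(z(y))\bigr)\,dz(y).
\]
By Lemma~\ref{lem:reg} and dominated convergence, this tends to $0$ in $L^1_{\mathrm{loc}}(\R\times(0,\infty))$. So we may apply the chain rule to the mollified equations and let $\eta\to0$. With $j:=\sgn(z_1-z_2)\bigl(H(z_1)-H(z_2)\bigr)$ we obtain
\begin{equation}\label{eq:kato}
\partial_t|z_1-z_2|+\partial_xj\leq\Sigma:=
\begin{cases}\sgn(z_1-z_2)\,\partial_x(V_1-V_2),&z_1\neq z_2,\\ |\partial_x(V_1-V_2)|,&z_1=z_2.\end{cases}
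\end{equation}

Fix $t$, and write $K=K^1_t\cup K^2_t$, $g_i=g_{K^i_t}$ and $\omega(\cdot,t)=\omega_K$. Inside $K^1_t\cap K^2_t$ we have $z_1=z_2=\Sigma=0$. Inside $K^2_t\setminus K^1_t$ we have $z_2=\partial_xV_2=0$, while $z_1$ and $-\partial_xV_1$ both have the sign of $x$. Hence $\Sigma=-\beta g_1$ there, and similarly $\Sigma=-\beta g_2$ inside $K^1_t\setminus K^2_t$. Outside $K$,
\[
\Sigma\leq\beta|g_1-g_2|\leq\beta|g_1-g_K|+\beta|g_2-g_K|.
\]
Applying Lemma~\ref{lem:key} to $J=K^1_t$ and to $J=K^2_t$, we get
\begin{equation}\label{eq:source}
\int_\R\omega\,\Sigma\,dx\leq0 .
\end{equation}

Next, $xz_i\geq0$ and $H'(0)=0$, so $xj\geq0$. Take a partition of an interval $[t_0,t_1]\subset(0,\infty)$. On each subinterval, test \eqref{eq:kato} with $\omega$ frozen at the left endpoint and multiplied by a cutoff which decreases in $|x|$. The jump of $\omega$ at $0$ plays no role, because all terms in \eqref{eq:kato} vanish near $x=0$. The flux contributes a nonpositive term. So do the changes of the weight at the partition points, since $\omega$ is nonincreasing in $t$. We remove the cutoff, refine the partition and use \eqref{eq:source}. It follows that
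\[
\mathcal V(t):=\int_\R\omega(x,t)\,|z_1-z_2|\,dx
\]
is nonincreasing.

Finally, $\omega\leq C|x|^{-\alpha}$. By Lemma~\ref{lem:reg}, $|z_i|\leq C$ for $|x|\leq t$ and $\int|z_1-z_2|\,dx\leq4\beta t$. Therefore $\mathcal V(t)\leq Ct^{1-\alpha}\to0$ as $t\to0$. Thus $z_1=z_2$, so $K^1_t=K^2_t$, and the families coincide by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We return to the original frame. Let $(\mu_t)$ be the admissible family. For $\la>0$, the family $B\mapsto\la^{-s}\mu_{\la t}(\la B)$ has the potential $V(\la x,\la t)$ and the value function $\la^{-1}\varphi(\la x,\la t)$, so it is admissible too. By uniqueness, $K_t=t\Tau$ with $\Tau:=K_1$, and $\mu_t=\beta\,\eq_{t\Tau}$. Then $\varphi(\cdot,1)=\Phi_\Tau$, so $\Tau$ is self-consistent. Conversely, if $K$ is self-consistent, then $(\beta\,\eq_{tK})$ is admissible, and hence $K=\Tau$. The inclusions follow from Proposition~\ref{prop:interval} and \eqref{eq:inside}.

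As the limit in Proposition~\ref{prop:limit} is unique, no subsequence is needed there. This gives \eqref{eq:profile}. The first two statements follow from \eqref{eq:upper} and \eqref{eq:lower} with $t=1$, together with \eqref{eq:mass}.

Let now $a^-$ be even and positive definite. We use the Lyapunov functional of selection dynamics, cf.~\cite{JR}, $\mathcal E(t):=\frac12\int uG\,dx-\beta M(t)$. The dispersal semigroup is an average of translations, so it does not increase the nonnegative, translation invariant quadratic form $\int uG\,dx$. Hence $\mathcal E'\leq-\int u(G-\beta)^2dx\leq0$. By \eqref{eq:Mprime}, $\mathcal E=-\frac12(\beta M+M')$. Average this over $[(1-\eta)t,t]$, use \eqref{eq:mass} and \eqref{eq:profile}, and let $\eta\to0$. By monotonicity,
\[
\limsup_{t\to\infty}t^{-s}\mathcal E(t)\leq-\tfrac12\beta\mu_1(\X).
\]
The measures $t^{d-s}u(tx,t)\,dx$ are bounded and tight as $t\to\infty$, and any limit point $\mu'$ is supported in $\Tau$. By \eqref{eq:GWN} and the last estimate,
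\[
\int W*\mu'\,d\mu'-2\beta\mu'(\X)+\beta\mu_1(\X)\leq0 .
\]
Since $W$ is even and $W*\mu_1=\beta$ on $\Tau$, the left-hand side is the energy of $\mu'-\mu_1$. By Lemma~\ref{lem:pot}, $\mu'=\mu_1=\beta\,\eq_\Tau$.
\end{proof}

\section{Long-time behavior in higher dimensions}

\subsection{Radial solutions}\label{subsec:radial}

Let $d\geq2$ and let $H$ be radial.

\begin{proposition}\label{prop:radial}
There is exactly one admissible family of radial measures. For this family, $\varphi(\cdot,t)$ is convex and $K_t$ is a ball centered at the origin.
\end{proposition}
\begin{proof}
Existence follows from Proposition~\ref{prop:limit}, applied with $a^-=W$ and a radial $u_0$. Consider any radial admissible family and a unit vector $\xi$. Replacing $\gamma$ by $|\gamma|\xi$ does not increase the action. Hence the restriction of $\varphi$ to the line $\R\xi$ is the value function of the one-dimensional problem with the restrictions of $L$ and $V$.

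Let $r(\tau)$ be the outer radius of $K_\tau$. For $\varrho=|x|>r(\tau)$ the potential $V$ decreases in $\varrho$, and it is subharmonic because $s\geq d-2$. Thus $\partial^2_\varrho V\geq-\frac{d-1}{\varrho}\partial_\varrho V\geq0$. By monotone convergence, $V$ is right-continuous at $\varrho=r(\tau)$, so \eqref{eq:Vconvex} holds. Now the proofs of Proposition~\ref{prop:interval} and Lemma~\ref{lem:reg} apply on the line $\R\xi$, with $l=-r$; the positivity of $r$ is given by Lemma~\ref{lem:basic}.

For a ball $K$ of radius $r$, formula \eqref{eq:gd} gives $g_K(x)=|x|^{-1}k(|x|/r)$ outside $K$, where $k(v)=Cv^{2-d}(v^2-1)^{\alpha/2-1}$ is decreasing. For concentric balls $J\subset K$ we therefore have $g_J\leq g_K$ outside $K$. The functions $g_J$ and $g_K$ have the same integral over the line, so \eqref{eq:key} holds, as an equality, with the weight $\omega\equiv1$. We repeat the proof of Proposition~\ref{prop:unique} with this weight. Then $\mathcal V$ is nonincreasing and $\mathcal V(t)\leq4\beta t$, so $\mathcal V\equiv0$.
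\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi} in the first case]
The class of radial admissible families is invariant under scaling. If $a^-$ and $u_0$ are radial, it contains all limits in Proposition~\ref{prop:limit}. So the proof of Theorem~\ref{thm:line} applies, with Proposition~\ref{prop:radial} in place of Proposition~\ref{prop:unique}. It also gives the existence and uniqueness of $\Tau$, and $\Tau\subset\inter(\Tau_*)$.
\end{proof}

\begin{remark}\label{rem:hardy}
Let $d\geq1$ and let $H$, $W$ be radial. Then $\Tau$ is a ball centered at the origin (for $d=1$, by uniqueness); let $c$ be its radius. The substitution $\gamma=cy$ turns $\Phi_\Tau\geq0$ into \eqref{eq:hardy}. Since $\Phi_\Tau=0$ on $\partial\Tau$, equality holds in \eqref{eq:hardy} for some non-constant $y$. For this $y$ the right-hand side is strictly increasing in $c$, so no smaller constant is possible.
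\end{remark}

\begin{remark}\label{rem:slab}
Let $d\geq2$ and $d-1<s<d$, and let $a^\pm$ be radial. A solution which depends on $x_1$ only, and is initially supported in a slab, solves \eqref{eq:basic} on the line with the marginal kernels. These satisfy \eqref{as:exp}--\eqref{as:tail} with the exponent $s-d+1$, so $\alpha$ is unchanged. The densities \eqref{eq:gd} in dimensions $d$ and $1$ have a strictly decreasing ratio. Hence, for $|x|>1$, the function $1-U$ is strictly larger in dimension $d$. The extremal path of the slab therefore violates \eqref{eq:hardy} in dimension $d$ when $c$ is the speed of the slab. So the ball is strictly faster.
\end{remark}

\subsection{Coulomb competition}\label{subsec:coulomb}

Let $d\geq3$, $s=d-2$ and $\varkappa^+=0$. After a change of the units of time, length and mass in the macroscopic problem, we have $H(p)=|p|^2$, $\beta=1$ and $-\Delta V(\cdot,t)=\mu_t$.

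Let $(\mu_t)$ be any admissible family. As $K_t\subset\{|x|\leq2t\}$, the maximum principle gives $V(x,t)\leq h(x/t)$, where $h(v):=\min\{1,(2/|v|)^{d-2}\}$. Writing $\gamma(\tau)=\tau x/t+\zeta(\tau)$, we see that the function \eqref{eq:psi} is
\begin{equation}\label{eq:bridge}
\psi(x,t)=\min_{\zeta(0)=\zeta(t)=0}\int_0^t\Bigl(\frac{|\dot\zeta|^2}{4}+V\Bigl(\frac{\tau x}{t}+\zeta(\tau),\tau\Bigr)\Bigr)d\tau\leq t\,h(x/t).
\end{equation}

The functions $v\mapsto\psi(tv,t)/t$, $t>0$, form a precompact set in the uniform norm. Indeed, by scaling and \eqref{eq:bridge}, it suffices to bound the local modulus of continuity of $\varphi(\cdot,1)$ uniformly over admissible families. A minimizer for $\varphi(x,1)$ has $\int|\dot\gamma|^2d\tau\leq|x|^2+4$. Adding to it a linear function on $[1-\eta,1]$, we get, for $|x|\leq R$,
\[
\varphi(x',1)-\varphi(x,1)\leq\eta+C_R|x-x'|\eta^{-1/2}+|x-x'|^2\eta^{-1},
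\]
and we take $\eta=|x-x'|^{2/3}\leq 1$.

Let $\mathcal P_t$ be the class of continuous superharmonic functions $f$ with $0\leq f(x)\leq t\,h(x/t)$. Such an $f$ is the Newtonian potential of the measure $-\Delta f$, whose mass is at most $Ct^{d-1}$. Consequently,
\begin{equation}\label{eq:interp}
\int|\nabla(f-g)|^2dx=\int(f-g)\,d(\Delta g-\Delta f)\leq Ct^{d-1}\|f-g\|_\infty,\qquad f,g\in\mathcal P_t .
\end{equation}

We now regularize \eqref{eq:bridge}. Let $\rho_\delta$ be a radial mollifier, and put $\mu^\delta_t=\mu_t*\rho_\delta$ and $V^\delta=V*\rho_\delta$. By superharmonicity, $V^\delta\uparrow V$ as $\delta\downarrow0$. For a standard Brownian bridge $b$ on $[0,t]$ and $\eps>0$ we set
\[
F(x):=\int_0^tV^\delta\Bigl(\frac{\tau x}{t}+\sqrt{2\eps}\,b_\tau,\tau\Bigr)d\tau,\qquad\tilde\psi(x,t):=-\eps\log\E e^{-F(x)/\eps}.
\]

\begin{lemma}\label{lem:approx}
We have $\tilde\psi(\cdot,t)\in\mathcal P_t$ and, for a.a.\ $t$,
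\begin{equation}\label{eq:viscous}
\partial_t\tilde\psi+\frac xt\cdot\nabla\tilde\psi+|\nabla\tilde\psi|^2=\eps\Delta\tilde\psi+V^\delta .
\end{equation}
For fixed $\eps,\delta$ and $k\geq0$, $|\nabla^k\tilde\psi|\leq C(1+|x|)^{2-d-k}$, locally uniformly in $t>0$. For each $t$, $\tilde\psi(\cdot,t)\to\psi(\cdot,t)$ uniformly as first $\eps\to0$ and then $\delta\to0$. In particular, $\psi(\cdot,t)\in\mathcal P_t$, so that
\begin{equation}\label{eq:LY}
\Delta\varphi\leq\frac d{2t}.
\end{equation}
\end{lemma}
\begin{proof}
By the Feynman--Kac formula, $t^{-d/2}\exp\bigl(-\frac{|x|^2}{4\eps t}-\frac{\tilde\psi}{\eps}\bigr)$ solves $\partial_tf=\eps\Delta f-\eps^{-1}V^\delta f$. This is \eqref{eq:viscous}. Let $\langle\cdot\rangle$ denote the mean with the normalized weight $e^{-F/\eps}$. Then
\[
\Delta\tilde\psi=\langle\Delta F\rangle-\eps^{-1}\bigl\langle|\nabla F-\langle\nabla F\rangle|^2\bigr\rangle\leq0 .
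\]
By Jensen's inequality and superharmonicity, $0\leq\tilde\psi\leq\E F\leq\int_0^tV(\tau x/t,\tau)\,d\tau\leq t\,h(x/t)$.

For bounded $\tau$ we have $|\nabla^kV^\delta(y,\tau)|\leq C\tau^{d-2}(1+|y|)^{2-d-k}$. Therefore
\[
|\nabla^kF(x)|\leq C(1+\|b\|_\infty)^{d-2+k}(1+|x|)^{2-d-k}.
\]
Since $0\leq F\leq t$, the bounds for $\nabla^k\tilde\psi$ follow.

By Schilder's theorem and Varadhan's lemma, $\tilde\psi$ converges as $\eps\to0$ to the minimum \eqref{eq:bridge} with $V^\delta$ in place of $V$. The convergence is uniform, because $|\nabla\tilde\psi|\leq t\|\nabla V^\delta\|_\infty$ and $\tilde\psi\leq t\,h(x/t)$. As $\delta\downarrow0$ these minima increase to $\psi$, by compactness of sublevel sets. This convergence is uniform by Dini's theorem.
\end{proof}

\begin{proposition}\label{prop:coulomb}
The radial admissible family is the only admissible family.
\end{proposition}
\begin{proof}
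We mark the objects of the radial family by a bar. Thus $\bar\varphi(x,t)=t\Phi(|x|/t)$, where $\Phi$ is convex and vanishes exactly on $[0,c]$. Convexity and \eqref{eq:LY} give $0\leq D^2\bar\varphi\leq\frac d{2t}$. So $\Delta\bar\psi(\cdot,t)\in L^1\cap L^\infty$, and $\nabla\bar\psi=O(|x|^{1-d})$ by Newton's theorem. For $v>c$, the equation of Lemma~\ref{lem:reg} reads
\[
\Phi-v\Phi'+(\Phi')^2+1=(c/v)^{d-2}.
\]
Differentiating, we get $(2\Phi'-v)\Phi''\neq0$. As also $\Phi'>0$, the matrix $D^2\bar\varphi$ is positive definite a.e.\ in $\{|x|>ct\}$.

\emph{Step 1: a monotonicity formula.} Let $w=\tilde\psi-\bar\psi$. Since $2\nabla\bar\varphi=x/t+2\nabla\bar\psi$, equation \eqref{eq:viscous} gives
\[
\partial_tw+2\nabla\bar\varphi\cdot\nabla w+|\nabla w|^2=\eps\Delta\tilde\psi+V^\delta-\bar V .
\]
We multiply by $-\Delta w$ and integrate by parts, which the bounds above allow. Using
\[
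2\int\Delta w\,\nabla\bar\varphi\cdot\nabla w\,dx=\int\Delta\bar\varphi\,|\nabla w|^2dx-2\int D^2\bar\varphi\,\nabla w\cdot\nabla w\,dx,
\]
we obtain
\begin{align*}
\frac12\frac d{dt}\int|\nabla w|^2dx&=\int(\Delta\bar\varphi+\Delta w)|\nabla w|^2dx-2\int D^2\bar\varphi\,\nabla w\cdot\nabla w\,dx\\
&\quad-\eps\int\Delta w\,\Delta\tilde\psi\,dx+\int w\,d(\mu^\delta_t-\bar\mu_t).
\end{align*}
Here $\Delta\bar\varphi+\Delta w=\frac d{2t}+\Delta\tilde\psi\leq\frac d{2t}$, and $-\Delta w\,\Delta\tilde\psi\leq\frac14(\Delta\bar\psi)^2$. Multiply by $2t^{-d}$, integrate over $[t_0,t_1]\subset(0,\infty)$, and let $\eps\to0$ and then $\delta\to0$. By Lemma~\ref{lem:approx} and \eqref{eq:interp}, $w\to\varphi-\bar\varphi$ uniformly and in the Dirichlet norm. The limit of the last term is nonpositive by admissibility:
\[
\int(\varphi-\bar\varphi)\,d(\mu_t-\bar\mu_t)=-\int\bar\varphi\,d\mu_t-\int\varphi\,d\bar\mu_t\leq0 .
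\]
Put $w_t(v):=t^{-1}(\varphi-\bar\varphi)(tv,t)$ and
\[
\mathcal N(t):=\int|\nabla w_t|^2dv,\qquad\mathcal D(t):=\int D^2\bar\varphi(v,1)\,\nabla w_t\cdot\nabla w_t\,dv .
\]
In this notation, and in view of \eqref{eq:interp}, we have proved that
\begin{equation}\label{eq:mono}
\mathcal N(t_1)+4\int_{t_0}^{t_1}\mathcal D(t)\frac{dt}t\leq\mathcal N(t_0)\leq C\|w_{t_0}\|_\infty\leq C .
\end{equation}

\emph{Step 2: small times.} Fix $\eta\in(0,\frac12)$. The family $(w_t)$ is precompact in the uniform norm and, by \eqref{eq:interp}, in the Dirichlet norm. A limit point along which $\mathcal D\to0$ has zero gradient in $\{|v|>c\}$ and vanishes at infinity, so it vanishes for $|v|\geq c$. Hence there is $\kappa>0$ such that $\mathcal D(t)\leq\kappa$ implies $|w_t(v)|\leq\eta$ for $|v|\geq c$. Call such times good.

By \eqref{eq:mono}, $\int_0^1\mathcal D(t)\,dt/t<\infty$. So every interval $[(1-\eta)\tau,\tau]$ with small $\tau$ contains a good time. Let $t_0$ be a small good time and $0<|x|\leq ct_0$. Choose a good time $\tau\in[(1-\eta)|x|/c,|x|/c]$. Since $\varphi$ is nonincreasing in time and $|x|/\tau\geq c$,
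\[
0\leq(\varphi-\bar\varphi)(x,t_0)=\varphi(x,t_0)\leq\varphi(x,\tau)\leq\tau\Phi\Bigl(\frac c{1-\eta}\Bigr)+\tau\eta\leq C\eta t_0 .
\]
Thus $\|w_{t_0}\|_\infty\leq C\eta$ for arbitrarily small $t_0$. By \eqref{eq:mono}, $\mathcal N(t_1)\leq C\eta$ for every $t_1>0$. As $\eta$ was arbitrary, $\varphi=\bar\varphi$. By Lemma~\ref{lem:basic}, $\mu_t=\bar\mu_t$ for a.a.\ $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi} in the second case]
By Proposition~\ref{prop:coulomb}, every limit in Proposition~\ref{prop:limit} equals $(\beta\,\eq_{t\Tau})$. Statements 1--3 now follow as in the proof of Theorem~\ref{thm:line}.
\end{proof}

\end{document}
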